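\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,paralist}
\usepackage[vmargin=1in,hmargin=1.2in]{geometry}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\word}{word}
\newcommand{\VI}{\mathtt{VI}}
\newcommand{\VIC}{\mathtt{VIC}}
\newcommand{\SI}{\mathtt{SI}}
\newcommand{\OrI}{\mathtt{OrI}}
\newcommand{\tV}{\mathtt{V}}
\newcommand{\tC}{\mathtt{C}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\Unit}{\mathfrak{U}}
\renewcommand{\paragraph}[1]{\medskip\noindent{\bf #1}}

\title{A short proof of local Noetherianity for finite linear groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

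\begin{document}
\maketitle

\begin{abstract}
\noindent
We give one short proof of all of Putman and Sam's local Noetherianity theorems for categories of free and symplectic modules over a finite ring. It rests on the following observation: in characteristic $m$, repeating a coordinate $m+1$ times does not change the standard pairing. The proof is self-contained and uses no normal forms for matrices. It also covers complemented injections over noncommutative rings, and orthogonal modules over rings in which $2$ need not be a unit.
\end{abstract}

\section{Introduction}

Church--Farb's theory of {\bf representation stability} \cite{CF} studies sequences of representations of growing groups. Such a sequence can often be assembled into a single functor, and the basic question is then whether finite generation passes to subfunctors. For the symmetric groups, Church--Ellenberg--Farb--Nagpal \cite{CEFN} showed that it does. Putman--Sam \cite{PS} showed the same for the general linear and symplectic groups over finite commutative rings. This is the central result of their paper. It contains the Lannes--Schwartz Artinian conjecture, and their theorems on congruence subgroups and twisted homology depend on it. Our purpose is to give a simpler proof.

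\subsection{The categories and the main theorem}

All rings contain $1$. Throughout, $\bk$ is a left Noetherian ring and $R$ is a finite ring. We view $R^n$ as the right $R$-module of column vectors, so linear maps are matrices acting on the left.

\paragraph{Modules over a category.}
Let $\tC$ be a category. By a {\bf $\tC$-module} we mean a functor $M$ from $\tC$ to left $\bk$-modules. It is {\bf finitely generated} if some finite set of elements of the modules $M(X)$ lies in no proper subfunctor. The category of $\tC$-modules is {\bf locally Noetherian} if finite generation is inherited by submodules.

\paragraph{Categories of free modules.}
The first three categories below have objects $R^n$ for $n\geq 0$.
\begin{compactitem}
\item In $\tV'(R)$, every linear map is a morphism.
\item In $\VI(R)$, the morphisms are the linear maps that admit a left inverse.
\item In $\VIC(R)$, a morphism $R^d\to R^n$ is a pair $(f,f')$ of linear maps $f\colon R^d\to R^n$ and $f'\colon R^n\to R^d$ such that $f'f=1$ and $\ker(f')$ is free. This amounts to an injection together with a free complement to its image. Composition is $(g,g')(f,f')=(gf,f'g')$.
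\end{compactitem}
For commutative $R$ there are two more.
\begin{compactitem}
\item Given a subgroup $\Unit\subset R^\times$, the subcategory $\VIC(R,\Unit)$ of $\VIC(R)$ is obtained by requiring $\det(f)\in\Unit$ whenever $d=n$.
\item An object of $\SI(R)$ is a free module of finite rank with an alternating bilinear form whose Gram matrix is invertible. The morphisms are the linear maps that preserve the forms.
\end{compactitem}

\begin{maintheorem}[Putman--Sam]\label{main}
Let $R$ be a finite ring and let $\bk$ be a left Noetherian ring. The category of $\tC$-modules is locally Noetherian in each of the following cases.
\begin{compactenum}[\indent\rm (a)]
\item $\tC$ is any category with $\VI(R)\subset\tC\subset\tV'(R)$.
\item $\tC=\VIC(R)$, or $R$ is commutative and $\tC=\VIC(R,\Unit)$.
\item $R$ is commutative and $\tC=\SI(R)$.
\end{compactenum}
\end{maintheorem}

\begin{remark}
Putman--Sam also consider $\tV(R)$, which allows splittable maps that are not injective and so falls under (a). Theorem \ref{main} thus contains all five theorems of \cite[\S 1.3]{PS}. For noncommutative $R$, it contains the main theorem of their later paper \cite{PSnc}.
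\end{remark}

\paragraph{A variant: orthogonal modules.}
Define $\OrI(R)$ like $\SI(R)$, with symmetric forms in place of alternating ones. Kannan--Wang \cite{KW} treated this category when $2$ is a unit. Our argument does not need that hypothesis.

\begin{maintheorem}\label{orth}
Let $R$ be a finite commutative ring and let $\bk$ be a left Noetherian ring. The category of $\OrI(R)$-modules is locally Noetherian.
\end{maintheorem}

\subsection{Outline and strategy of proof}

\paragraph{Earlier proofs.}
Case (a) already has a short proof, due to Sam--Snowden \cite[\S 8]{SS} and presented also by Djament \cite{Djament} and Krause \cite{Krause}. That proof does not cover (b) and (c), which are the cases used in the applications (see the introductions to \cite{PS,PSnc}). The proofs of these cases that we know of proceed as in \cite[\S\S 2.2--2.5]{PS}. One develops an echelon form over local rings, passes to a subcategory of maps in echelon form, and constructs row insertions that respect a specially designed order. The insertions and orders are built separately for $\VIC$ and $\SI$, and the conclusion must then be transferred back to the whole category. For noncommutative rings, \cite{PSnc} also uses the Artin--Wedderburn theorem and the lifting of idempotents.

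\paragraph{The idea.}
We need none of these steps. Suppose that $m=0$ in $R$. The diagonal map $R\to R^{m+1}$ then has its own transpose as a left inverse, so it defines a $\VIC(R)$-morphism. For the same reason, the diagonal map $H\to H^{m+1}$ is symplectic for any symplectic module $H$. In each of our categories, we may therefore add $m$ copies of a coordinate. Now record a morphism as a word, with one letter for each coordinate of its target. Copying coordinates simply copies letters, and placing the copies to the right of the originals preserves lexicographic order. This is enough to run the proof of the Hilbert basis theorem.

\paragraph{Sources.}
The combinatorics that we use is known. Ordered surjections, their action on the rows of a matrix, and their compatibility with lexicographic order come from \cite[\S 8]{SS}. In case (a), our proof is that of Sam--Snowden with the intermediate categories removed. Congruence conditions on fibers appear in their work on weighted surjections, and our Theorem \ref{acc} is in substance a special case of \cite[Theorem 5.1.1]{SSG}, with all weights equal to $1\in\mathbb{Z}/m$. Without the congruences, Lemma \ref{key} also appears in Draisma--Kuttler \cite[proof of Proposition 7.5]{DK}. The device of marking positions before applying Higman's lemma is used in \cite[\S 2.5]{PS}, and leading term arguments of this kind go back to Cohen \cite{Cohen} and Richter \cite{Richter}. Our contribution is the observation that these congruence conditions make copying compatible with complements and forms, so that (b) and (c) become as easy as (a).

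\paragraph{Outline.}
In \S\ref{section:words} we prove an ascending chain condition for linear combinations of words. In \S\ref{section:noetherian} we deduce Theorems \ref{main} and \ref{orth}. No result from the papers cited above is assumed.

\section{A chain condition for words}\label{section:words}

This section proves Theorem \ref{acc}. We fix an integer $m\geq1$ and a finite set $\Sigma$, and write $[n]=\{1,\ldots,n\}$.

\subsection{Preliminary results}

\paragraph{Words.}
A {\bf word} of length $n$ is an element $w=(w(1),\ldots,w(n))$ of $\Sigma^n$. A {\bf subword} of $w$ is a word obtained by deleting any set of positions. We include Nash-Williams's proof \cite{NW} of the following classical fact.

\begin{lemma}[Higman \cite{Higman}]\label{higman}
Every infinite sequence of words over a finite alphabet has an infinite subsequence in which each term is a subword of all later terms.
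\end{lemma}

\begin{proof}
Call an infinite sequence {\bf bad} if no term is a subword of a later one. If bad sequences exist, build one, $u_1,u_2,\ldots$, by choosing each $u_i$ as short as possible such that $u_1,\ldots,u_i$ begins a bad sequence. No $u_i$ is empty, so there are $i_1<i_2<\cdots$ and a letter $a$ such that each $u_{i_s}$ has the form $av_s$. Then $u_1,\ldots,u_{i_1-1},v_1,v_2,\ldots$ is bad, contrary to the choice of $u_{i_1}$.

Thus no sequence is bad. In any infinite sequence, therefore, all but finitely many terms are subwords of later terms. Starting beyond the exceptions, we can choose the required subsequence one term at a time.
\end{proof}

\paragraph{Admissible maps.}
Call a surjection $\pi\colon[n']\to[n]$ {\bf admissible} if
\begin{compactenum}[\indent (i)]
\item $\min\pi^{-1}(1)<\min\pi^{-1}(2)<\cdots<\min\pi^{-1}(n)$, and
\item $|\pi^{-1}(i)|\equiv1\pmod m$ for all $i\in[n]$.
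\end{compactenum}
Define $\pi^*\colon\Sigma^n\to\Sigma^{n'}$ by $\pi^*w=w\circ\pi$. Choose a total order on $\Sigma$ and order each $\Sigma^n$ lexicographically. If $u,w\in\Sigma^n$ first differ in position $i$, then by (i) the words $\pi^*u$ and $\pi^*w$ first differ in position $\min\pi^{-1}(i)$, where their letters are $u(i)$ and $w(i)$. Hence
\begin{equation}\label{lex}
u<w\quad\Longrightarrow\quad\pi^*u<\pi^*w.
\end{equation}

\begin{lemma}\label{key}
Every infinite sequence of words has an infinite subsequence with the following property: whenever $w$ precedes $w'$ in it, there is an admissible $\pi$ with $w'=\pi^*w$.
\end{lemma}

\begin{proof}
Write $|w|_a$ for the number of occurrences of the letter $a$ in $w$. Passing to a subsequence, we may assume that all the words use the same set of letters and that, for each $a$, the residue of $|w|_a$ modulo $m$ is the same for all of them. In each word, underline the first occurrence of each letter. Apply Lemma \ref{higman} to the resulting words, whose alphabet has $2|\Sigma|$ letters.

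Let $w\in\Sigma^n$ precede $w'\in\Sigma^{n'}$ in the subsequence obtained. Let $p(a)$ and $p'(a)$ be the first positions of a letter $a$ in $w$ and $w'$. We have a strictly increasing map $\iota\colon[n]\to[n']$ such that $w'\circ\iota=w$ and, because of the underlining, $\iota(p(a))=p'(a)$ for each letter $a$ that occurs. Define $\pi\colon[n']\to[n]$ by
\[
\pi(j)=\begin{cases}
i&\text{if $j=\iota(i)$},\\
p(w'(j))&\text{if $j$ is not in the image of $\iota$}.
\end{cases}
\]
Then $\pi$ is surjective and $w'=\pi^*w$. In the second case of the definition we have $j\geq p'(w'(j))=\iota(\pi(j))$. Hence $\min\pi^{-1}(i)=\iota(i)$ for all $i$, which gives (i). The fiber over $p(a)$ has $1+|w'|_a-|w|_a$ elements, and every other fiber has one element. This gives (ii).
\end{proof}

\begin{example}
Take $m=2$, $w=\underline{a}\,\underline{b}\,a$ and $w'=\underline{a}\,a\,\underline{b}\,b\,a\,b\,a$. For $\iota=(1,3,5)$ we get $\pi=(1,1,2,2,3,2,1)$, whose fibers have sizes $3,3,1$.
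\end{example}

\subsection{The ascending chain condition}

Let $\bk[\Sigma^n]$ be the free left $\bk$-module on $\Sigma^n$, and extend $\pi^*$ linearly. A {\bf stable family} $N$ is a sequence of submodules $N(n)\subset\bk[\Sigma^n]$, for $n\geq0$, such that $\pi^*N(n)\subset N(n')$ for all admissible $\pi\colon[n']\to[n]$.

\begin{theorem}\label{acc}
Every ascending chain of stable families is eventually constant.
\end{theorem}

\begin{proof}
The {\bf leading word} of a nonzero element of $\bk[\Sigma^n]$ is the largest word that has a nonzero coefficient in it. Suppose that $N_0\subsetneq N_1\subsetneq\cdots$ are stable families. For each $i\geq1$, choose $n_i$ with $N_i(n_i)\neq N_{i-1}(n_i)$. Then choose $x_i\in N_i(n_i)\setminus N_{i-1}(n_i)$ whose leading word $w_i$ is as small as possible. Let $c_i$ be the coefficient of $w_i$ in $x_i$.

Lemma \ref{key} provides an infinite set $I$ of indices and admissible maps $\pi_{ij}$ with $w_j=\pi_{ij}^*w_i$ for all $i<j$ in $I$. As $\bk$ is left Noetherian, for some $j\in I$ we can write $c_j=\sum_{i\in I,\,i<j}a_ic_i$ with $a_i\in\bk$. Set
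\[
y=x_j-\sum_{i\in I,\ i<j}a_i\,\pi_{ij}^*x_i.
\]
The sum lies in $N_{j-1}(n_j)$, so $y\in N_j(n_j)\setminus N_{j-1}(n_j)$. By \eqref{lex}, each $\pi_{ij}^*x_i$ equals $c_iw_j$ plus a combination of smaller words. Hence the leading word of $y$ is smaller than $w_j$, contrary to the choice of $x_j$.
\end{proof}

\section{Noetherian results}\label{section:noetherian}

We restate Theorem \ref{acc} as a criterion in \S\ref{section:criterion} and use it to prove Theorem \ref{main} in \S\ref{section:main}. Theorem \ref{orth} is proved in \S\ref{section:orth}. From now on $m$ is the characteristic of $R$, so every fiber of an admissible map has size equal to $1$ in $R$.

\subsection{From words to categories}\label{section:criterion}

For an object $X$ of a category $\tC$, let $P_X$ be the $\tC$-module $Y\mapsto\bk[\Hom_\tC(X,Y)]$. By Yoneda's lemma, every finitely generated $\tC$-module is a quotient of some $P_{Y_1}\oplus\cdots\oplus P_{Y_r}$. The ascending chain condition on submodules passes to finite sums and quotients, and it forces all submodules to be finitely generated. To prove local Noetherianity, it thus suffices to check this condition for each $P_X$.

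\begin{lemma}\label{criterion}
Let $\tC$ be a category in which every object is isomorphic to one of $X_0,X_1,\ldots$. Suppose that we are given
\begin{compactitem}
\item for each admissible $\pi\colon[n']\to[n]$, a morphism $\phi_\pi\colon X_n\to X_{n'}$, and
\item for each object $X$, a finite set $\Sigma$ and injections $\word\colon\Hom_\tC(X,X_n)\to\Sigma^n$ for $n\geq0$,
\end{compactitem}
such that for all $\pi$ and all $f\colon X\to X_n$ we have
\begin{equation}\label{copy}
\word(\phi_\pi\circ f)=\pi^*\word(f).
\end{equation}
Then the category of $\tC$-modules is locally Noetherian.
\end{lemma}

\begin{proof}
Use the injections to regard $P_X(X_n)$ as a submodule of $\bk[\Sigma^n]$. If $M\subset P_X$ is a submodule, then $n\mapsto M(X_n)$ is a stable family by \eqref{copy}. This family determines $M$, since every object is isomorphic to some $X_n$. By Theorem \ref{acc}, ascending chains of submodules of $P_X$ are eventually constant.
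\end{proof}

\subsection{Proof of Theorem \ref{main}}\label{section:main}

In each case we supply the data required by Lemma \ref{criterion}. For an admissible $\pi\colon[n']\to[n]$, let $\Delta_\pi$ be the $n'\times n$ matrix whose $(j,i)$ entry is $1$ if $\pi(j)=i$ and $0$ otherwise. The product $\Delta_\pi^t\Delta_\pi$ is diagonal with entries $|\pi^{-1}(i)|$, so over $R$ we have
\begin{equation}\label{transpose}
\Delta_\pi^t\,\Delta_\pi=1.
\end{equation}

\begin{proof}[Proof of Theorem \ref{main}(a)]
Take $X_n=R^n$ and $\phi_\pi=\Delta_\pi$. By \eqref{transpose}, this is a morphism of $\VI(R)$ and hence of $\tC$. For $X=R^d$, take $\Sigma=R^d$ and let $\word(f)$ be the list of rows of $f$. Row $j$ of $\Delta_\pi f$ is row $\pi(j)$ of $f$, which is \eqref{copy}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(b)]
Take $X_n=R^n$ and $\phi_\pi=(\Delta_\pi,\Delta_\pi^t)$. The kernel of $\Delta_\pi^t$ consists of the vectors whose coordinates sum to zero over each fiber of $\pi$. It is free, since in each fiber all coordinates but the first can be chosen at will and determine the first. By \eqref{transpose}, then, $\phi_\pi$ is a $\VIC(R)$-morphism. If $n=n'$, condition (i) forces $\pi$ to be the identity. So for commutative $R$, every $\phi_\pi$ is also a $\VIC(R,\Unit)$-morphism.

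For $X=R^d$, take $\Sigma=R^d\times R^d$, and let the $i^{\text{th}}$ letter of $\word(f,f')$ be
\[
(\text{row $i$ of $f$},\ \text{column $i$ of $f'$}).
\]
This word determines $(f,f')$. We have $\phi_\pi\circ(f,f')=(\Delta_\pi f,\,f'\Delta_\pi^t)$. Row $j$ of $\Delta_\pi f$ is row $\pi(j)$ of $f$, and column $j$ of $f'\Delta_\pi^t$ is column $\pi(j)$ of $f'$. This is \eqref{copy}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(c)]
Let $H$ be $R^2$ with its standard symplectic form $\omega$, and let $X_n$ be the orthogonal sum $H^n$. Define $\phi_\pi(x_1,\ldots,x_n)=(x_{\pi(1)},\ldots,x_{\pi(n')})$ for $x_i\in H$. This preserves the forms, because
\begin{equation}\label{isometry}
\sum_{j=1}^{n'}\omega(x_{\pi(j)},y_{\pi(j)})
=\sum_{i=1}^n|\pi^{-1}(i)|\,\omega(x_i,y_i)
=\sum_{i=1}^n\omega(x_i,y_i).
\end{equation}
For an object $X$, take $\Sigma=\Hom_R(X,H)$, the finite set of all linear maps. Let $\word(f)$ be the list of the $n$ components of $f\colon X\to H^n$. Then \eqref{copy} holds by the definition of $\phi_\pi$.

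It remains to recall why every object $V$ is isomorphic to some $H^n$. Since $R$ is a finite product of local rings and $V$ has the same rank over each factor, we may assume that $R$ is local. If $V\neq0$, its invertible Gram matrix has a unit entry, so some two vectors have pairing $1$. They span a copy of $H$, and $V=H\oplus H^\perp$. The summand $H^\perp$ is projective, hence free, and its Gram matrix is invertible. We conclude by induction on the rank.
\end{proof}

\subsection{Proof of Theorem \ref{orth}}\label{section:orth}

The only change from the symplectic case is that $H$ is replaced by a finite list of building blocks. Let $\Gamma$ be the finite set of objects of $\OrI(R)$ whose underlying module is $R$ or $R^2$. For $\gamma\in\Gamma^n$, let $X_\gamma$ be the orthogonal sum $\gamma(1)\oplus\cdots\oplus\gamma(n)$.

\begin{lemma}\label{blocks}
Every object $V$ of $\OrI(R)$ is isomorphic to some $X_\gamma$.
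\end{lemma}

\begin{proof}
Let $V$ have rank $r>0$ and Gram matrix $(b_{ij})$, and assume first that $R$ is local. If some $b_{ii}$ is a unit, then $V$ has an orthogonal summand of rank $1$. Otherwise some $b_{ij}$ with $i\neq j$ is a unit. Then $b_{ii}b_{jj}-b_{ij}^2$ is a unit, and $V$ has an orthogonal summand of rank $2$. Orthogonal complements are free as before, so by induction $V$ is a sum of objects of rank $1$ or $2$. Pairing up those of rank $1$, we obtain $\lfloor r/2\rfloor$ summands of rank $2$ and, if $r$ is odd, one of rank $1$. These ranks depend only on $r$. For general $R$, the decompositions over the local factors therefore combine into a decomposition into free summands of these ranks.
\end{proof}

\begin{proof}[Proof of Theorem \ref{orth}]
Fix an object $X$ and set $\Sigma=\bigsqcup_{H\in\Gamma}\Hom_R(X,H)$. Listing components embeds $\bigsqcup_{\gamma\in\Gamma^n}\Hom_{\OrI(R)}(X,X_\gamma)$ in $\Sigma^n$. A submodule $M\subset P_X$ thus gives submodules
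\[
N(n)=\bigoplus_{\gamma\in\Gamma^n}M(X_\gamma)\subset\bk[\Sigma^n],
\]
and these determine $M$ by Lemma \ref{blocks}. For admissible $\pi$, the computation \eqref{isometry} shows that $(x_i)_i\mapsto(x_{\pi(j)})_j$ is a morphism $X_\gamma\to X_{\gamma\circ\pi}$. Composition with it acts on words by $\pi^*$, so $N$ is a stable family. By Theorem \ref{acc}, the module $P_X$ satisfies the ascending chain condition.
\end{proof}

\end{document}
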